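\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bs}{\boldsymbol}
\newcommand{\bb}{\mathbb}
\newcommand{\cl}{\mathcal}
\newcommand{\Err}{{\sf E}}
\newcommand{\scp}[2]{\langle #1,\,#2\rangle}
\newcommand{\ascp}[2]{\langle #1,\,#2\rangle_{\rm av}}
\newcommand{\anorm}[1]{\|#1\|_{\rm av}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Dithered Quantization of RIP Measurements:\\ A Short Proof by Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In quantized compressive sensing, a low-complexity signal must be estimated from rounded linear measurements. Xu and Jacques proved that, for a matrix with the restricted isometry property (RIP) and one draw of a uniform dither, projected back projection (PBP) estimates all such signals with an error that decays with the number $m$ of measurements. The difficult part of their proof, and of its later refinements, is to control the measurements that fall near a jump of the quantizer.

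This work shows that no such control is needed. As the quantizer is nondecreasing, its error at any point, tested in any direction, is bounded by means of its error at a net point \emph{shifted in that direction}. One application of Hoeffding's inequality then proves a single theorem covering sparse vectors, low-rank matrices and convex sets. We recover the rate $m^{-1/2}$ for structured sets. For convex sets, the same proof gives the uniform rate $m^{-1/6}$, where the original rates were $m^{-1/16}$ (uniform) and $m^{-1/8}$ (fixed signal), all up to logarithmic factors.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Compressive sensing estimates a signal $\bs x$ in a low-complexity set $\cl K\subset\bb R^n$ from a few linear measurements $\bs\Phi\bs x\in\bb R^m$. Its standard hypothesis is the restricted isometry property (RIP), which asks $\frac1{\sqrt m}\bs\Phi$ to nearly preserve the norms of low-complexity vectors. Sub-Gaussian matrices have this property with high probability, and so do structured ones such as randomly subsampled orthonormal transforms~\cite{FR13}.

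\paragraph{Quantized sensing with RIP matrices:} A digital sensor also rounds its measurements. Xu and Jacques~\cite{XJ} studied the model
\begin{equation}
\label{eq:model}
\bs y=\cl Q(\bs\Phi\bs x+\bs\xi),\qquad \cl Q(\cdot):=\delta\lfloor\cdot/\delta\rfloor,
\end{equation}
where $\cl Q$ acts componentwise, $\delta>0$ is the resolution, and the \emph{dither} $\bs\xi$ is uniform on $[0,\delta]^m$ and independent of $\bs\Phi$. Their estimate $\hat{\bs x}$, the projected back projection (PBP), is a point of $\cl K$ nearest to $\frac1m\bs\Phi^\top\bs y$.

Their main result~\cite[Sec.~7.3]{XJ} holds for every RIP matrix distribution (Def.~\ref{def:dist}). Write $w$ for the Gaussian mean width and $\cl K^{+s}$ for the Minkowski sum of $s$ copies of $\cl K$. With high probability and up to logarithmic factors, all $\bs x\in\cl K\cap\bb B^n$ satisfy
\begin{align}
\label{eq:XJ1}
\|\hat{\bs x}-\bs x\|&\lesssim(1+\delta)\,w(\cl K^{+4}\cap\bb B^n)/\sqrt m
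&&\text{(structured sets)},\\
\label{eq:XJ2}
\|\hat{\bs x}-\bs x\|&\lesssim(1+\delta)^{1/2}\,\big(w(\cl K)^2/m\big)^{1/16}
&&\text{(convex symmetric sets of radius $1$)}.
\end{align}
The structured sets in question are unions of subspaces and sets of low-rank matrices. For a fixed signal, the exponent $1/16$ improves to $1/8$.

We give a short proof of these statements under the same hypotheses. It also replaces both convex rates by the stronger uniform bound
\begin{equation}
\label{eq:new}
\|\hat{\bs x}-\bs x\|\lesssim(1+\delta)^{2/3}\,\big(w(\cl K)^2/m\big)^{1/6}.
\end{equation}

\paragraph{Monotonicity and limited projection distortion:} Let $\Err(\bs a):=\cl Q(\bs a+\bs\xi)-\bs a$ be the quantization error. The core of~\cite{XJ} is the \emph{limited projection distortion} (LPD): $\frac1m\scp{\Err(\bs a)}{\bs b}$ is small for all $\bs a,\bs b$ in sets of small entropy. On finite nets, this follows from Hoeffding's inequality. The obstacle is that $\Err$ is discontinuous, so $\Err(\bs a)$ need not be close to $\Err(\bs a_0)$ when $\bs a$ is close to a net point $\bs a_0$.

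However, an upper bound on $\scp{\Err(\bs a)}{\bs b}$ is enough, and $\cl Q$ is nondecreasing. Increasing $a_i$ where $b_i>0$, and decreasing it where $b_i<0$, can only increase $\scp{\cl Q(\bs a+\bs\xi)}{\bs b}$. We therefore compare $\bs a$ with
$$
\bs a':=\bs a_0+t\,\bs b_0,
$$
where $\bs b_0$ is a net point near $\bs b$ and $t>0$ is small. There are finitely many such points, so concentration holds at all of them. Moreover, $\bs a'-\bs a$ is nearly parallel to $\bs b$, and the jumps crossed between $\bs a$ and $\bs a'$ have the favorable sign when tested against $\bs a'-\bs a$. We never have to locate them, count them or smooth them.

\paragraph{Paper organization:} Sec.~\ref{sec:related} reviews earlier proofs and credits the ideas we borrow, and Sec.~\ref{sec:prelim} gathers definitions. The proof consists of Prop.~\ref{prop:shift} in Sec.~\ref{sec:lpd} and Thm.~\ref{thm:main} in Sec.~\ref{sec:pbp}. Sec.~\ref{sec:rates} chooses the parameters that give \eqref{eq:XJ1}--\eqref{eq:new}. No result of~\cite{XJ} is used.

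\paragraph{Conventions and notations:} The Euclidean norm is $\|\cdot\|$, its unit ball in $\bb R^n$ is $\bb B^n$, and $\|\cl S\|:=\sup_{\bs u\in\cl S}\|\bs u\|$. In $\bb R^m$, we use the averaged scalar product and norm
$$
\ascp{\bs a}{\bs b}:=\tfrac1m\scp{\bs a}{\bs b},\qquad\anorm{\bs a}:=\tfrac1{\sqrt m}\|\bs a\|.
$$
Matrix signals are identified with vectors. The symbols $\lesssim$ and $\gtrsim$ hide constants that depend only on those in \eqref{eq:structured} and Def.~\ref{def:dist}. In a condition on $m$, the hidden constant is taken large enough.

\section{Related works}
\label{sec:related}

Uniform guarantees for quantized measurements differ mainly in their treatment of the jumps of $\cl Q$. Table~\ref{tab} lists the closest ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Work & Sensing matrix & Estimator & Treatment of the jumps\\
\hline
\cite{XJ} & any RIP matrix & PBP & counting\\
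\cite{CLDN} & sub-Gaussian & Lasso, PBP & counting\\
\cite{ABC} & Gaussian & Lasso, projected gradient & counting\\
\cite{GS} & sub-Gaussian & Lasso & Lipschitz approximation\\
this work & any RIP matrix & PBP & monotonicity\\
\hline
\end{tabular}
\caption{Uniform guarantees that apply to a dithered uniform quantizer.}
\label{tab}
\end{table}

\paragraph{Counting discontinuities:} Following Boufounos, Rane and Mansour~\cite{BRM}, the proof in~\cite[Sec.~6]{XJ} splits the coordinates into three classes: those where $\bs a-\bs a_0$ is large, those where $\bs a_0+\bs\xi$ is near a jump, and the rest. The second class is bounded at every net point by Bernstein's inequality, and Hoeffding's inequality controls the main term. Separate arguments then treat fixed signals and each of the three types of signal sets.

Chen, Liu, Ding and Ng~\cite{CLDN} start from the same counting lemma. For sub-Gaussian matrices, they improve the uniform exponent in \eqref{eq:XJ2} to $1/8$. Abdalla, Balan and Chen~\cite{ABC} combine a covering with an estimate of the probability of landing near a jump. They require Gaussian matrices, but allow non-linearities that are not monotone. Our proof has no splitting of coordinates and no second concentration inequality.

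\paragraph{Softening the quantizer:} Another approach, used by Plan and Vershynin~\cite{PV14} and developed by Genzel and Stollenwerk~\cite{GS}, approximates the quantizer by a Lipschitz function. Both the approximation and the remainder must then be controlled uniformly. As explained in~\cite{ABC}, this route gives the rate $m^{-1/4}$ for sparse signals in~\cite{GS}, which is slower than \eqref{eq:XJ1}. On convex sets, rates faster than \eqref{eq:new} are known for related estimators through random hyperplane tessellations~\cite{DM,JMPS}. These results use independent sub-Gaussian rows, which an arbitrary RIP matrix does not have.

\paragraph{Monotone operators and projections:} Testing a monotone operator at a point displaced in the test direction is known as Minty's trick~\cite{Minty}. The principle that monotonicity or convexity makes pointwise convergence uniform is also classical, as in the Glivenko--Cantelli theorem and the convexity lemma~\cite{Pollard}. Our contribution is its quantitative use for the LPD, for which we know no earlier source. The rescaling of the error vector in Sec.~\ref{sec:pbp}, which treats all star-shaped sets together, comes from the fixed-signal analysis of Plan, Vershynin and Yudovina~\cite{PVY}. The decomposition of the error into a RIP term and a quantization term is that of~\cite{XJ}.

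\section{Preliminaries}
\label{sec:prelim}

\subsection{Low-complexity sets}

Unless stated otherwise, $\cl K\subset\bb R^n$ is closed, contains a nonzero vector, is symmetric ($-\cl K=\cl K$), and is star-shaped ($\lambda\cl K\subset\cl K$ for $0\leq\lambda\leq1$). This includes finite unions of subspaces, the matrices of rank at most $k$, and closed convex symmetric sets. The \emph{multiples} $\cl K^{+s}$ are again star-shaped, and they increase with $s$. The \emph{local sets} are $\cl K^{(\eta)}_{\rm loc}:=(\cl K-\cl K)\cap\eta\bb B^n$.

For a bounded set $\cl S$, an $\eta$-net is a subset of $\cl S$ within distance $\eta$ of each point of $\cl S$. The entropy $\cl H(\cl S,\eta)$ is the logarithm of the smallest size of an $\eta$-net. The Gaussian mean width is $w(\cl S):=\bb E\sup_{\bs u\in\cl S}|\scp{\bs g}{\bs u}|$, with $\bs g$ standard Gaussian. Sudakov's inequality~\cite[Thm.~3.18]{LT} states that
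\begin{equation}
\label{eq:sudakov}
\cl H(\cl S,\eta)\lesssim\eta^{-2}\,w(\cl S)^2 .
\end{equation}
As in~\cite{XJ}, a cone $\cl K$ is called \emph{structured} if, for all $\eta>0$,
\begin{equation}
\label{eq:structured}
\cl H(\cl K\cap\bb B^n,\eta)\lesssim w(\cl K\cap\bb B^n)^2\,\log(1+1/\eta).
\end{equation}
Sparse vectors and low-rank matrices are the standard examples.

\subsection{Restricted isometry}

The next two definitions are those of~\cite[Sec.~3.2]{XJ}.

\begin{definition}[RIP]
For a bounded set $\cl S\subset\bb R^n$, the matrix $\frac1{\sqrt m}\bs\Phi$ has the RIP$(\cl S,\epsilon)$ if
$$
\big|\anorm{\bs\Phi\bs u}^2-\|\bs u\|^2\big|\leq\epsilon\,\|\cl S\|^2,\qquad\forall\bs u\in\cl S.
$$
\end{definition}
This property is unchanged when $\cl S$ is dilated.

\begin{definition}[RIP matrix distribution]
\label{def:dist}
A random matrix $\frac1{\sqrt m}\bs\Phi$ follows a RIP matrix distribution for $\cl K$ if it has the RIP$(\cl S,\epsilon)$ with probability at least $1-\zeta$ whenever
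$$
m\gtrsim\epsilon^{-2}\,\|\cl S\|^{-2}\,w(\cl S)^2\,\cl P_{\log}(m,n,1/\epsilon,1/\zeta).
$$
Here $\cl S$ is any multiple of $\cl K$ (intersected with $\bb B^n$ if $\cl K$ is a cone) or any local set of $\cl K$, and $\cl P_{\log}\geq1$ is a fixed polynomial, with positive coefficients, in the logarithms of its arguments.
\end{definition}

\subsection{Projected back projection}

Given the observations \eqref{eq:model}, $\hat{\bs x}$ denotes any minimizer of $\|\bs u-\frac1m\bs\Phi^\top\bs y\|$ over $\bs u\in\cl K$. Our bounds hold for every choice of minimizer.

\section{Limited projection distortion from monotonicity}
\label{sec:lpd}

\subsection{Analysis of the quantization error}

We need three elementary properties of $\Err(\bs a)=\cl Q(\bs a+\bs\xi)-\bs a$.

\begin{lemma}
\label{lem:basic}
For every $\bs\xi\in[0,\delta]^m$ and all $\bs a,\bs a'\in\bb R^m$,
\begin{gather}
\label{eq:bounded}
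\anorm{\Err(\bs a)}\leq\delta,\qquad\anorm{\Err(\bs a)-\Err(\bs a')}\leq\delta,\\
\label{eq:monotone}
\ascp{\Err(\bs a)-\Err(\bs a')}{\bs a'-\bs a}\leq\anorm{\bs a'-\bs a}^2 .
\end{gather}
For a uniform dither, fixed $\bs a,\bs b\in\bb R^m$ with $\anorm{\bs b}\leq1$, and $\epsilon>0$,
\begin{equation}
\label{eq:hoeffding}
\bb P\big[\ascp{\Err(\bs a)}{\bs b}>\delta\epsilon\big]\leq e^{-2\epsilon^2m}.
\end{equation}
\end{lemma}

\begin{proof}
Whatever $\bs a$ is, the $i$th component of $\Err(\bs a)$ lies in $(\xi_i-\delta,\xi_i]$, which gives \eqref{eq:bounded}. Inequality \eqref{eq:monotone} is a rewriting of $\scp{\cl Q(\bs a'+\bs\xi)-\cl Q(\bs a+\bs\xi)}{\bs a'-\bs a}\geq0$, which holds because $\cl Q$ is nondecreasing.

Write $a_i=\delta(k+\theta)$ with $k\in\bb Z$ and $0\leq\theta<1$. Then $\cl Q(a_i+\xi_i)$ equals $\delta(k+1)$ with probability $\theta$ and $\delta k$ otherwise, so its mean is $a_i$. The variables $X_i:=b_i\Err(\bs a)_i$ are thus independent, centered, and confined to intervals of lengths $\ell_i=\delta|b_i|$. For such variables, Hoeffding's inequality~\cite{Hoeffding} reads $\bb P[\sum_iX_i>s]\leq\exp(-2s^2/\sum_i\ell_i^2)$. Take $s=\delta\epsilon m$.
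\end{proof}

The next proposition passes from finite sets to their neighborhoods. It is the only step where the discontinuity of $\cl Q$ could matter.

\begin{proposition}[Shifted net]
\label{prop:shift}
Let $0<\epsilon\leq1$ and $t>0$. Let $\cl A,\cl B\subset\bb R^m$ be finite sets with $|\cl A|\,|\cl B|\leq e^{\epsilon^2m}$ and $\anorm{\bs b_0}\leq1$ for all $\bs b_0\in\cl B$. Then, with probability at least $1-e^{-\epsilon^2m}$,
$$
\ascp{\Err(\bs a)}{\bs b}\leq4t+3\delta\epsilon
$$
for all $\bs a,\bs b\in\bb R^m$ such that $\anorm{\bs a-\bs a_0}\leq\epsilon t$ and $\anorm{\bs b-\bs b_0}\leq\epsilon$ for some $\bs a_0\in\cl A$, $\bs b_0\in\cl B$.
\end{proposition}

\begin{proof}
By \eqref{eq:hoeffding} and a union bound, with the stated probability,
$$
\ascp{\Err(\bs a_0+t\bs b_0)}{\bs b_0}\leq\delta\epsilon,\qquad\forall(\bs a_0,\bs b_0)\in\cl A\times\cl B.
$$
Given $\bs a,\bs b,\bs a_0,\bs b_0$ as in the statement, set $\bs a':=\bs a_0+t\bs b_0$ and $\bs d:=\Err(\bs a)-\Err(\bs a')$. Since $\anorm{\bs a'-\bs a}\leq2t$, \eqref{eq:monotone}, \eqref{eq:bounded} and Cauchy--Schwarz give
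$$
t\,\ascp{\bs d}{\bs b_0}=\ascp{\bs d}{\bs a'-\bs a}+\ascp{\bs d}{\bs a-\bs a_0}\leq4t^2+\delta\epsilon t.
$$
Therefore,
\[
\ascp{\Err(\bs a)}{\bs b}=\ascp{\Err(\bs a')}{\bs b_0}+\ascp{\bs d}{\bs b_0}+\ascp{\Err(\bs a)}{\bs b-\bs b_0}\leq\delta\epsilon+(4t+\delta\epsilon)+\delta\epsilon.\qedhere
\]
\end{proof}

\subsection{The uniform and local LPD}

Prop.~\ref{prop:shift} contains both LPD statements of~\cite{XJ}. We record them for their own interest; the next sections do not use them.

\begin{corollary}[LPD and local LPD]
\label{cor:lpd}
Let $\cl K\subset\bb B^n$ be any nonempty set, $0<\epsilon\leq1$, $\eta>0$ and $L\geq1$. Assume that $\anorm{\bs\Phi\bs u}\leq L$ on $\cl K$, that $\anorm{\bs\Phi\bs u}\leq L\eta$ on $\cl K^{(\eta)}_{\rm loc}$, and that $m\geq2\epsilon^{-2}\cl H(\cl K,\eta)$. Each of the following holds with probability at least $1-2e^{-\epsilon^2m}$.
\begin{itemize}
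\item[(i)] If $\eta\leq\epsilon^2/L$, then $|\ascp{\Err(\bs\Phi\bs u)}{\bs\Phi\bs v}|\leq L\min(4\epsilon(1+\delta),\delta)$ for all $\bs u,\bs v\in\cl K$.
\item[(ii)] If $\eta\leq\epsilon$ and $\bs u$ is fixed, then $|\ascp{\Err(\bs\Phi\bs u)}{\bs\Phi\bs v}|\leq7L\delta\epsilon$ for all $\bs v\in\cl K$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\cl G$ be a smallest $\eta$-net of $\cl K$. For each sign, apply Prop.~\ref{prop:shift} with $\cl B=\pm\bs\Phi\cl G/L$, $\bs a=\bs\Phi\bs u$ and $\bs b=\pm\bs\Phi\bs v/L$. Take $(\cl A,t)=(\bs\Phi\cl G,\epsilon)$ for (i), and $(\cl A,t)=(\{\bs\Phi\bs u\},\delta\epsilon)$ for (ii). The bound $L\delta$ follows from \eqref{eq:bounded}.
\end{proof}

After a rescaling of $\epsilon$, (ii) is~\cite[Cor.~5.4]{XJ}, and (i) is~\cite[Prop.~6.5]{XJ} with a covering radius of order $\epsilon^2/L$ in place of $\epsilon^3/L$.\footnote{We state the Lipschitz hypothesis at the covering radius and with $L\geq1$, which is how it is used in~\cite{XJ}.}

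\section{PBP reconstruction error for star-shaped sets}
\label{sec:pbp}

We now prove the main result. The matrix is fixed, and only the dither is random.

\begin{theorem}[PBP for symmetric, star-shaped sets]
\label{thm:main}
Let $\cl K\subset\bb R^n$ be closed, symmetric and star-shaped. Let $0<\epsilon\leq1$, $0<r\leq1/2$ and $\eta:=\epsilon r$. Assume that $\frac1{\sqrt m}\bs\Phi$ has the RIP$(\cl K^{+3}\cap\eta\bb B^n,\epsilon)$ and that
$$
m\geq3\,\epsilon^{-2}\,\cl H(\cl K\cap\bb B^n,\eta).
$$
Then, with probability at least $1-e^{-\epsilon^2m}$,
$$
\|\hat{\bs x}-\bs x\|\leq96\,r+36\,\epsilon(1+\delta),\qquad\forall\bs x\in\cl K\cap\bb B^n.
$$
\end{theorem}

\begin{proof}
Any $\bs u\in\cl K^{+3}$ can be shrunk into $\cl K^{+3}\cap\eta\bb B^n$ by the factor $\eta/\max(\|\bs u\|,\eta)$. The RIP thus gives, for all $\bs u\in\cl K^{+3}$, and in particular for $\bs u\in\cl K-\cl K$,
\begin{equation}
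\label{eq:rip}
\big|\anorm{\bs\Phi\bs u}^2-\|\bs u\|^2\big|\leq\epsilon\max(\|\bs u\|,\eta)^2,
\qquad\text{hence}\qquad
\anorm{\bs\Phi\bs u}\leq2\max(\|\bs u\|,\eta).
\end{equation}
Let $\cl G$ be a smallest $\eta$-net of $\cl K\cap\bb B^n$. Let $\cl A:=\bs\Phi\cl G$, and let $\cl B$ consist of the vectors $\bs b_0\in\frac1{6r}\bs\Phi(\cl G-\cl G)$ with $\anorm{\bs b_0}\leq1$. Then $|\cl A||\cl B|\leq|\cl G|^3\leq e^{\epsilon^2m}$, and we work on the event of Prop.~\ref{prop:shift} with $t=2r$.

Take $\bs x\in\cl K\cap\bb B^n$ and set $\bs h:=\hat{\bs x}-\bs x$. We may assume $\|\bs h\|\geq2r$. Let $\bs v:=\bs h/\|\bs h\|$ and $\bs z:=\frac1m\bs\Phi^\top\bs y$. Expanding $\|\hat{\bs x}-\bs z\|^2\leq\|\bs x-\bs z\|^2$ and using $\bs y=\bs\Phi\bs x+\Err(\bs\Phi\bs x)$, we get
\begin{equation}
\label{eq:split}
\tfrac12\|\bs h\|\leq\scp{\bs z-\bs x}{\bs v}
=\big(\ascp{\bs\Phi\bs x}{\bs\Phi\bs v}-\scp{\bs x}{\bs v}\big)+\ascp{\Err(\bs\Phi\bs x)}{\bs\Phi\bs v}.
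\end{equation}
Note that $r\bs v=\bs p-\bs q$, with $\bs p:=r\hat{\bs x}/\|\bs h\|$ and $\bs q:=r\bs x/\|\bs h\|$. Both points belong to $\cl K\cap\bb B^n$, since $\cl K$ is star-shaped, $\|\bs q\|\leq1/2$ and $\|\bs p\|\leq\|\bs q\|+r$.

\emph{The RIP term.} The vectors $r(\bs x\pm\bs v)=r\bs x\pm(\bs p-\bs q)$ lie in $\cl K^{+3}$ and have norm at most $2r$. By polarization and \eqref{eq:rip}, the first term of \eqref{eq:split} is at most $2\epsilon(2r)^2/(4r^2)=2\epsilon$.

\emph{The quantization term.} Pick $\bs x_0,\bs p_0,\bs q_0\in\cl G$ within distance $\eta$ of $\bs x,\bs p,\bs q$. Set $\bs b:=\frac16\bs\Phi\bs v=\frac1{6r}\bs\Phi(\bs p-\bs q)$ and $\bs b_0:=\frac1{6r}\bs\Phi(\bs p_0-\bs q_0)$. By \eqref{eq:rip},
$$
\anorm{\bs\Phi\bs x-\bs\Phi\bs x_0}\leq2\eta=\epsilon t,\qquad
\anorm{\bs b}\leq\tfrac13,\qquad
\anorm{\bs b-\bs b_0}\leq\tfrac{4\eta}{6r}=\tfrac23\epsilon .
$$
Hence $\bs b_0\in\cl B$, and Prop.~\ref{prop:shift} bounds the second term of \eqref{eq:split} by $6(8r+3\delta\epsilon)$.

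Altogether, $\|\bs h\|\leq4\epsilon+96r+36\delta\epsilon$.
\end{proof}

\section{PBP error decay for structured and convex sets}
\label{sec:rates}

It remains to choose $r$. In this section, $\frac1{\sqrt m}\bs\Phi$ follows a RIP matrix distribution for $\cl K$.

\subsection{Conditions on the number of measurements}

\begin{corollary}
\label{cor:m}
Let $0<\epsilon\leq1$, $0<\zeta<1$ and $P:=\cl P_{\log}(m,n,1/\epsilon,1/\zeta)$. Assume one of the following.
\begin{itemize}
\item[(A)] $\cl K$ is a closed, symmetric, structured cone, and
$$
m\gtrsim\epsilon^{-2}\,w(\cl K^{+3}\cap\bb B^n)^2\,\big(P+\log(1+1/\epsilon)\big).
$$
\item[(B)] $\cl K$ is closed, convex and symmetric with $\|\cl K\|=1$, and
$$
m\gtrsim\epsilon^{-6}\,(1+\delta)^{-2}\,w(\cl K)^2\,P.
$$
\end{itemize}
Then, with probability at least $1-\zeta-e^{-\epsilon^2m}$, we have $\|\hat{\bs x}-\bs x\|\lesssim\epsilon(1+\delta)$ for all $\bs x\in\cl K\cap\bb B^n$.
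\end{corollary}

\begin{proof}
We check that the hypotheses of Thm.~\ref{thm:main} hold with probability at least $1-\zeta$, and apply it conditionally on $\bs\Phi$.

(A) Take $r=\epsilon/2$. The set $\cl K^{+3}\cap\eta\bb B^n$ is a dilate of $\cl K^{+3}\cap\bb B^n$, so Def.~\ref{def:dist} gives the RIP. The entropy condition follows from \eqref{eq:structured}, $\cl K\subset\cl K^{+3}$ and $\log(1+2/\epsilon^2)\leq3\log(1+1/\epsilon)$.

(B) Take $r=\epsilon(1+\delta)$. If $r>1/2$, then $\|\hat{\bs x}-\bs x\|\leq2\leq4r$ and there is nothing to prove. Otherwise, the assumption reads $m\gtrsim\epsilon^{-2}\eta^{-2}w(\cl K)^2P$, and \eqref{eq:sudakov} gives the entropy condition. By convexity and symmetry, $\cl K^{+3}\cap\eta\bb B^n=3\cl K\cap\eta\bb B^n$ is a dilate of $\cl K^{(2\eta/3)}_{\rm loc}=2\cl K\cap\frac23\eta\bb B^n$. This local set has radius $2\eta/3$ and width at most $2w(\cl K)$, so Def.~\ref{def:dist} gives the RIP.
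\end{proof}

\subsection{Decay rates}

Set $\Lambda:=C\,[\log(2m/\zeta)+\cl P_{\log}(m,n,m,1/\zeta)]$, with $C$ a large constant. A set of radius $1$ has squared width at least $2/\pi$, so both choices of $\epsilon$ below satisfy $\epsilon^2m\geq\frac2\pi\Lambda$. It follows that $1/\epsilon\leq m$, so that $\Lambda$ dominates the logarithmic factors of Cor.~\ref{cor:m}, and that $e^{-\epsilon^2m}\leq\zeta$.

\paragraph{A.\hspace{3mm}Unions of subspaces and low-rank models:} In case (A), take $\epsilon^2=\Lambda\,w(\cl K^{+3}\cap\bb B^n)^2/m$, with $m$ large enough that $\epsilon\leq1$, as in~\cite{XJ}. With probability at least $1-2\zeta$,
$$
\|\hat{\bs x}-\bs x\|\lesssim(1+\delta)\,w(\cl K^{+3}\cap\bb B^n)\sqrt{\Lambda/m},\qquad\forall\bs x\in\cl K\cap\bb B^n.
$$
Since $\cl K^{+3}\subset\cl K^{+4}$, this proves \eqref{eq:XJ1}. For an arbitrary union of $N$ subspaces of dimension at most $k$, one can replace \eqref{eq:structured} by the volumetric bound $\cl H(\cl K\cap\bb B^n,\eta)\leq\log N+k\log(1+2/\eta)$. The same rate then holds with $k+\log N$ added to the squared width.

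\paragraph{B.\hspace{3mm}Bounded, convex and symmetric sets:} In case (B), take $\epsilon^6=\Lambda\,w(\cl K)^2/((1+\delta)^2m)$. As the error never exceeds $2$, we may assume $\epsilon(1+\delta)\leq1$. With probability at least $1-2\zeta$,
$$
\|\hat{\bs x}-\bs x\|\lesssim(1+\delta)^{2/3}\big(\Lambda\,w(\cl K)^2/m\big)^{1/6},\qquad\forall\bs x\in\cl K,
$$
which is \eqref{eq:new}.

\paragraph{C.\hspace{3mm}Comparison with the original convex bounds:} The rate \eqref{eq:XJ2} and its fixed-signal version come from the following statement of~\cite[Sec.~7.3.B]{XJ}. For $0<\epsilon_0\leq1$, the error is at most a constant times $(\epsilon_0(1+\delta))^{1/2}$ provided
$$
m\gtrsim\epsilon_0^{-q}\,w(\cl K)^2\,\cl P_{\log}(m,n,1/\epsilon_0,1/\zeta),
$$
with $q=8$ for all signals and $q=4$ for a fixed one. Cor.~\ref{cor:m} gives this for all signals already with $q=4$, for every $\delta>0$. Indeed, the claim is trivial unless $\epsilon_0(1+\delta)\leq1$. In that case, $\epsilon:=(\epsilon_0/(1+\delta))^{1/2}$ lies in $[\epsilon_0,1]$, and
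$$
\epsilon^{-6}(1+\delta)^{-2}=\epsilon_0^{-3}(1+\delta)\leq\epsilon_0^{-4},\qquad\epsilon(1+\delta)=(\epsilon_0(1+\delta))^{1/2}.
$$

\section{Conclusion and perspectives}

The uniform PBP guarantees of Xu and Jacques follow from concentration at finitely many shifted net points. The proof uses only that the dithered quantizer is monotone, and that its errors are bounded, centered and independent. It needs one net and one instance of the RIP, and it is the same for all the signal sets considered.

We do not claim that the exponent $1/6$ in \eqref{eq:new} is optimal. As in~\cite{XJ}, the error bound does not vanish when $\delta\to0$, because PBP is inexact even without quantization. Finally, the argument relies on the jumps all having the same sign. For non-linearities with jumps of both signs, the methods reviewed in Sec.~\ref{sec:related} remain the available tools.

\begin{thebibliography}{99}
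\small

\bibitem{ABC}
P.~Abdalla, R.~Balan and J.~Chen, ``Uniform recovery of structured signals from nonlinear observations: improved error rates,'' arXiv:2604.20075, 2026.

\bibitem{BRM}
P.~T. Boufounos, S.~Rane and H.~Mansour, ``Representation and coding of signal geometry,'' \emph{Information and Inference}, vol.~6, 2017.

\bibitem{CLDN}
J.~Chen, Z.~Liu, M.~Ding and M.~K. Ng, ``Uniform recovery guarantees for quantized corrupted sensing using structured or generative priors,'' arXiv:2401.08402, 2024.

\bibitem{DM}
S.~Dirksen and S.~Mendelson, ``Non-Gaussian hyperplane tessellations and robust one-bit compressed sensing,'' \emph{J. Eur. Math. Soc.}, vol.~23, 2021.

\bibitem{FR13}
S.~Foucart and H.~Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}, Birkh\"auser, 2013.

\bibitem{GS}
M.~Genzel and A.~Stollenwerk, ``A unified approach to uniform signal recovery from nonlinear observations,'' \emph{Found. Comput. Math.}, vol.~23, 2023; arXiv:2009.09185.

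\bibitem{Hoeffding}
W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, 1963.

\bibitem{JMPS}
H.~C. Jung, J.~Maly, L.~Palzer and A.~Stollenwerk, ``Quantized compressed sensing by rectified linear units,'' arXiv:1911.07816, 2019.

\bibitem{LT}
M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{Minty}
G.~J. Minty, ``On a `monotonicity' method for the solution of nonlinear equations in Banach spaces,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~50, 1963.

\bibitem{PV14}
Y.~Plan and R.~Vershynin, ``Dimension reduction by random hyperplane tessellations,'' \emph{Discrete Comput. Geom.}, vol.~51, 2014.

\bibitem{PVY}
Y.~Plan, R.~Vershynin and E.~Yudovina, ``High-dimensional estimation with geometric constraints,'' \emph{Information and Inference}, vol.~6, 2017.

\bibitem{Pollard}
D.~Pollard, ``Asymptotics for least absolute deviation regression estimators,'' \emph{Econometric Theory}, vol.~7, 1991.

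\bibitem{XJ}
C.~Xu and L.~Jacques, ``Quantized compressive sensing with RIP matrices: the benefit of dithering,'' \emph{Information and Inference}, vol.~9, 2020; arXiv:1801.05870. Numbering refers to the arXiv version.

\end{thebibliography}

\end{document}
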